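\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mpl}{m_{\rm Pl}}
\newcommand{\hh}{\mathfrak h}
\begin{document}

\title{The Box-Problem to All Orders:\\
Observer-Independent Photon Delays Cannot Accumulate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study photon propagation in quantum theories in which a time-of-flight
experiment has the same outcome in every inertial frame. We show that the
deviation from Special Relativity over an arbitrarily long distance is bounded
by a sum of deviations in local experiments. No transformation law for
world-lines is assumed, and the argument holds in the presence of relative
locality and of wave-packet spreading. If local corrections are suppressed by
energy over Planck mass, a photon can be delayed by only a small fraction of
one period, however far it travels. With a local coefficient of one, a 10~GeV
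photon and a distance of 4~Gpc bound the first order modification of the speed
of light by $6\times10^{-33}$ and the second order one by $7\times10^{-15}$.
Taken as an exact law, a modification of any order is ruled out, because
laboratories in relative motion could not exchange photons.
\end{abstract}

\section{Introduction}

Deformed Special Relativity (DSR) seeks to give the Planck mass $\mpl$ a role in
kinematics without selecting a frame \cite{AC,MS}. In many of its versions the
speed of a photon with momentum $p$ is, to leading order,
\begin{equation}
\tilde c(p)=1+\alpha_n\,(p/\mpl)^n ,
\label{c}
\end{equation}
with the same $\alpha_n$ for all observers. The interest in such a law comes from
the expectation that its tiny effect adds up over cosmological distances. Timing
of GRB~221009A presently gives $|\alpha_1|\lesssim0.1$, and a limit of order
$10^{14}$ on $|\alpha_2|$ \cite{LHAASO}.

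It has long been suspected that (\ref{c}) conflicts with locality \cite{SU}, or
with the usual Doppler shift for macroscopic bodies \cite{DP}. Hossenfelder made
the conflict quantitative with the box-problem \cite{box,PRL}: a photon and an
electron that meet inside a detector for one observer miss each other for
another. She obtained $|\alpha_1|<10^{-24}$ \cite{box}, by an analysis restricted
to first order. Jacob et al.\ found the corresponding mismatch of delays for
general $n$. They concluded that a classical space-time is excluded, and left a
quantum one open \cite{Jacob}.

The bound met two objections. One is that quantum spreading might cover the
mismatch \cite{Smolin1}. The other is that the argument presupposes how a distant
emission point transforms. In explicit models, coincidences at the common origin
of two observers are preserved and only distant ones are lost
\cite{Taming,Smolin2}. This observation became the principle of relative locality
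\cite{RL}, within which delays continue to be derived \cite{FS,Carmona}.
Hossenfelder replied with a consistency condition $|\alpha_1|\lesssim10^{-28}$,
based on clock synchronization and again for first order \cite{Comment}. Recently
Li and Zhu argued that a difficulty survives relative locality if photons are
subluminal and the boost is so large that a box overtakes its own light
\cite{LiZhu}.

We will give a version of the box-problem that applies to all orders, to either
sign, and to any nonzero relative velocity. It uses only two kinds of experiment,
both of which relative locality accepts: time-of-flight measurements between
laboratories at mutual rest, and Doppler measurements between laboratories that
share their origin. The new ingredient is that quantum mechanics does not allow
the outcomes of these experiments to be assigned independently.

The mathematical tools are old. Section \ref{s30} adapts Wigner's reasoning about
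the momentum spectrum \cite{Wigner}. Section \ref{s31} uses the angle between
quantum states \cite{Wootters}, in a manner reminiscent of chained Bell
inequalities \cite{BC}. The iteration in section \ref{s32} is a quantitative form
of Mautner's lemma, in which a boost contracts a translation \cite{Mautner}.

We proceed as follows. Section \ref{s30} states the assumptions and treats an
exact dispersion relation. Section \ref{s31} allows for errors and derives an
inequality between four measurable probabilities. Section \ref{s32} uses it to
show that deviations do not accumulate. Numbers follow in section \ref{bounds},
and possible ways out are examined in section \ref{disc}. Space-time is taken to
be flat, and $c=\hbar=1$.

\section{The Box-Problem, Version 3.0}
\label{s30}

By a laboratory we mean a macroscopic inertial body with a clock, a set of axes,
an antenna, and one marked event on its world-line, which we call its origin. All
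laboratories are built alike. An instruction to the antenna is a normalized
wave-packet $f$ in the one-photon space $\hh$ of Maxwell theory, read with respect
to the laboratory's own origin and axes. The space $\hh$ serves only as a set of
labels, and may be restricted to energies far below $\mpl$. Polarization is a
spectator and will be suppressed. We make three assumptions.

\begin{itemize}
\item[(Q)] \emph{Quantum mechanics.} There is a Hilbert space $\mathcal H$, and for
each laboratory $X$ a linear isometry $J_X:\hh\to\mathcal H$. The amplitude for a
photon sent by $X$ in the packet $f$ to be received by $Y$ in the packet $g$ is
$\langle J_Yg,J_Xf\rangle$.
\item[(M)] \emph{Macroscopic limit.} The laboratories, and flashes of light of
arbitrarily low energy, obey the kinematics of Special Relativity.
\item[(O)] \emph{Observer-independence.} The amplitudes between two laboratories
depend only on their relative placement and velocity.
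\end{itemize}

Assumption (M) is also made in \cite{box}. Assumption (Q) holds whenever a
laboratory couples to a mode through an operator $a_X(f)$ and its adjoint, with
$J_Xf=a_X^\dagger(f)|0\rangle$. We assume nothing else about $\mathcal H$. It may
contain excitations of a quantum geometry, or a record of where and by what the
photon was emitted. We need neither a position operator nor a rule for adding
momenta.

Now take two laboratories $A$ and $B$ at mutual rest. A low energetic flash leaves
the origin of $A$, and its arrival at $B$ defines the origin of $B$. The two
origins are then separated by a null vector $a$. Take two more laboratories $A'$
and $B'$, both moving with velocity $v\neq0$ in the $x$-direction. Let $A'$ pass
$A$, and $B'$ pass $B$, at these two events, which serve as their origins too. By
(M), the separation in the primed frame is $\Lambda a$, with $\Lambda$ the ordinary
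boost.

Let the photon have the dispersion relation $\omega(p)$, continuous and strictly
increasing with $\omega(0)=0$, so that $\tilde c=d\omega/dp$. Here $\omega$ and
$\mathbf p$ generate the translations between source and detector. It is this
relation that fixes the delay in DSR \cite{Carmona}. Propagation between
laboratories at mutual rest is then given by
\begin{equation}
J_B^\dagger J_A=U(a),\qquad
U(a)=e^{i\mathbf p\cdot\mathbf a-i\omega(p)a^0}=e^{-iP\cdot a},
\label{law}
\end{equation}
where $P=(\omega(p),\mathbf p)$. Since $U(a)$ is unitary and the $J$'s are
isometries,
\begin{equation}
\|J_BU(a)f-J_Af\|^2=2-2\,{\rm Re}\langle U(a)f,J_B^\dagger J_Af\rangle=0 .
\end{equation}
Thus $J_A=J_BU(a)$, and by (O) also $J_{A'}=J_{B'}U(\Lambda a)$.

The local exchange of a photon between two passing laboratories is described by
$G=J_{A'}^\dagger J_A$. By (O) it is the same at the other end,
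$G=J_{B'}^\dagger J_B$. Combining these relations gives
\begin{equation}
U(\Lambda a)\,G=G\,U(a).
\label{inter}
\end{equation}
The vectors $a$ that satisfy (\ref{inter}) form a group, and short null vectors in
four independent directions generate all of $\mathbb R^4$. So (\ref{inter}) holds
for every $a$, even if (\ref{law}) is assumed only over a meter.

It follows that $G$ intertwines the spectral projections of the two sides:
$1_S(\Lambda^{-1}P)\,G=G\,1_S(P)$ for every Borel set $S\subset\mathbb R^4$. Let
$\Sigma$ be the shell on which $P$ lies, and choose $S=\Lambda^{-1}\Sigma$. The
projection on the left is then the identity, so
\begin{equation}
G=G\,1_\Sigma(\Lambda P).
\label{supp}
\end{equation}
In words, $G$ annihilates every momentum that the ordinary boost moves off the
shell.

Define $m^2(\omega)=\omega^2-p(\omega)^2$. If both $P$ and $\Lambda P$ lie on
$\Sigma$, then
\begin{equation}
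m^2\big(\gamma(\omega-vp_x)\big)=m^2(\omega).
\label{mm}
\end{equation}
Suppose that $m^2$ takes each of its values only on a set of energies of measure
zero. For fixed $p>0$, the argument on the left of (\ref{mm}) is a non-constant
linear function of $p_x$. Hence (\ref{mm}) holds only for a set of directions of
measure zero, and (\ref{supp}) gives $G=0$.

If $\omega(p)$ is analytic for $p>0$, the supposition can fail only if $m^2$ is
constant. Letting $p\to0$ shows that the constant is zero. We have found:

\medskip\noindent
{\bf Result 1.} \emph{Assume (Q), (M), (O) and the law (\ref{law}), with
$\omega(p)$ analytic for $p>0$. Then either $\omega(p)=p$, or the amplitude for
exchanging a photon between two passing laboratories vanishes for all packets and
all $v\neq0$.}
\medskip

This covers (\ref{c}) for every $n>0$ and either sign. The second alternative is
not a logical contradiction. One can realize it by taking for $\mathcal H$ an
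orthogonal sum of copies of $\hh$, one for each rest frame, so that every frame has
photons of its own. But it is contradicted by any phase-coherent radio link with a
passing satellite.

Result 1 takes (\ref{law}) to be exact, and one may suspect that small errors
would undo it. We therefore turn to a version that needs no dispersion relation at
all.

\section{The Box-Problem, Version 3.1}
\label{s31}

Let the flash travel in the $x$-direction over a distance $\ell$, and let $v>0$.
With the Doppler factor
\begin{equation}
\lambda=\sqrt{\frac{1+v}{1-v}}>1 ,
\end{equation}
the distance between $A'$ and $B'$ in their rest frame is
$\gamma(\ell-v\ell)=\ell/\lambda$.

It is convenient to label momenta by $k=(p+p_x)/2$ and $\mathbf q=(p_y,p_z)$. Then
$p=k+q^2/4k$, $p-p_x=q^2/2k$, and the invariant measure is $dk\,d^2q/k$. According
to Special Relativity, a packet $f$ sent by $A$ is seen as $Df$ by $A'$ and as
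$W_\ell f$ by $B$, where
\begin{equation}
(Df)(k,\mathbf q)=f(\lambda k,\mathbf q),\qquad
(W_\ell f)(k,\mathbf q)=e^{-i\ell q^2/2k}f(k,\mathbf q).
\end{equation}
The phase in $W_\ell$ is ordinary diffraction. Both maps are unitary, and
\begin{equation}
D\,W_\ell=W_{\ell/\lambda}\,D .
\label{comm}
\end{equation}
We do not assume that nature follows these rules. We use them only to decide which
instruction each antenna is given. Because of (\ref{comm}), the instruction for
$B'$ is the same whether we compute it from that of $B$ or from that of $A'$. We
thus have four unit vectors at the corners of a box:
\begin{equation}
\begin{array}{ccc}
J_Af & \overset{\Theta}{\longleftrightarrow} & J_BW_\ell f\\[4pt]
\theta_A\ \updownarrow & & \updownarrow\ \theta_B\\[4pt]
J_{A'}Df & \overset{\Theta'}{\longleftrightarrow} & J_{B'}DW_\ell f
\end{array}
\label{boxfig}
\end{equation}
Each side carries the angle $\arccos|\langle\psi,\chi\rangle|$ between the vectors
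$\psi,\chi$ at its ends. The squared sine of this angle is the probability that
the photon is \emph{not} found in the packet that Special Relativity predicts. The
vertical sides are local Doppler experiments. The horizontal sides are
time-of-flight experiments between laboratories at mutual rest.

By (O), the upper angle is a function $\Theta(f,\ell)$ that does not depend on the
frame, and the lower angle is the same function with other arguments,
$\Theta'=\Theta(Df,\ell/\lambda)$. This is the only use of (O) in the present
section and the next.

Any one side of (\ref{boxfig}) is at most the sum of the other three. To see this,
choose the phases of the vectors so that the overlaps along those three sides are
real and non-negative. Regard $\mathcal H$ as a real Hilbert space, and apply the
triangle inequality on its unit sphere. For the remaining side, use
$\arccos|z|\le\arccos{\rm Re}\,z$. We obtain:

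\medskip\noindent
{\bf Result 2.} \emph{Under (Q), (M) and (O), every packet and every distance
satisfy}
\begin{equation}
\big|\Theta(f,\ell)-\Theta(Df,\ell/\lambda)\big|\le\theta_A+\theta_B .
\label{ineq}
\end{equation}

Up to local errors, the outcome of a time-of-flight experiment can therefore not
change when energy and distance are divided by the same factor. Under this
rescaling, the delay from (\ref{c}), measured in periods of the wave, changes by
$\lambda^{-n-2}$. This is the factor found classically in \cite{Jacob}. Here it is
confronted with quantities that are measured locally.

For the vertical sides to deserve the name local, the packet must be concentrated
near the origin at both ends. Given an energy $E$ and a largest distance $L$ with
$EL\ge1$, we choose
\begin{equation}
f_{E,L}(k,\mathbf q)\propto F(k/E,\,s\,\mathbf q),\qquad s=\sqrt{L/E}.
\label{packet}
\end{equation}
Here $F(x,\mathbf y)$ is a fixed smooth profile supported in $1\le x\le7/4$,
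$|\mathbf y|\le1$. These packets have three properties.

First, their momenta lie in $E\le p\le2E$, because $q^2/4k\le1/4L\le E/4$.

Second, for $\ell\le L$ the map $W_\ell$ only multiplies $F$ by
$\exp(-i\ell y^2/2Lx)$, whose exponent is at most $1/2$ in modulus. So at both ends
the packet has a length of order $1/E$ and a width of order $s$. For $E=10$~GeV and
$L=4$~Gpc, the width is about 50~km.

Third, $Df_{E,L}=f_{E/\lambda,L/\lambda}$, with the same $s$.

We now describe the accuracy of local physics by a single function.
\begin{itemize}
\item[(L)] For these packets at energy $E$, and for one fixed $\lambda$, a local
Doppler experiment fails with probability at most $\varepsilon(E)$. That is,
$\sin^2\theta_A\le\varepsilon(E)$ and $\sin^2\theta_B\le\varepsilon(E)$.
\end{itemize}
The largest deviation from Special Relativity along the way is
\begin{equation}
R(E,L)=\sup_{0\le\ell\le L}\ \sin\Theta(f_{E,L},\ell).
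\end{equation}
The function $\sin(\min(x,\pi/2))$ is non-decreasing and concave and vanishes at
zero, so it is subadditive. Thus (\ref{ineq}) gives, for $\ell\le L$ and
$f=f_{E,L}$,
\begin{equation}
\sin\Theta(f,\ell)\le\sin\Theta(Df,\ell/\lambda)+2\sqrt{\varepsilon(E)} ,
\label{step}
\end{equation}
and therefore $R(E,L)\le R(E/\lambda,L/\lambda)+2\sqrt{\varepsilon(E)}$.

\section{The Box-Problem, Version 3.2}
\label{s32}

By (O), the experiment between $A'$ and $B'$ can equally well be set up in the
original frame. We can then apply (\ref{step}) to it again. Note that this does not
require compounding the boosts: no two laboratories in any one box move faster
than $v$ relative to each other.

Let $E_j=E/\lambda^j$ and $L_j=L/\lambda^j$, and stop at the integer $N$ for which
$1\le E_NL_N<\lambda^2$. Then
\begin{equation}
R(E,L)\le R(E_N,L_N)+2\sum_{j=0}^{N-1}\sqrt{\varepsilon(E_j)} .
\label{chain}
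\end{equation}
Since $L_N=s\sqrt{E_NL_N}<\lambda s$, the last experiment extends over fewer than
$\lambda$ beam widths. In our example it is a transmission of long radio waves over
a terrestrial distance. Every term on the right of (\ref{chain}) thus refers to a
local experiment.

The premise of DSR phenomenology is that local corrections are suppressed by the
Planck mass. Suppose accordingly that, for some constant $C$,
\begin{equation}
\varepsilon(E_j)\le C\,E_j/\mpl,\qquad R(E_N,L_N)^2\le C\,E_N/\mpl .
\label{local}
\end{equation}
The right side of (\ref{chain}) is then at most
$2\sqrt{CE/\mpl}\,\sum_{j\ge0}\lambda^{-j/2}$, and we arrive at our main result.

\medskip\noindent
{\bf Result 3.} \emph{Under (Q), (M), (O) and (L), the deviation at any distance is
bounded by the local ones as in (\ref{chain}). If these obey (\ref{local}), then}
\begin{equation}
R(E,L)^2\le\frac{4\,C}{(1-\lambda^{-1/2})^2}\,\frac{E}{\mpl} .
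\label{main}
\end{equation}
\emph{For $\lambda=4$, that is $v=15/17$, the right side is $16\,CE/\mpl$.}
\medskip

The distance has dropped out. The sine of the angle between two pure states is
their trace distance. So no measurement at $B$ can tell the arriving photon from
the packet predicted by Special Relativity with a difference in probability larger
than $R$. This limits not only a systematic delay, but equally a random delay, a
rotation of the polarization, a blurring, or a loss of photons.

The hypothesis (\ref{local}) is a weak one for DSR. In the models of
\cite{Taming}, the corrections to the boost generator have the form
coordinate $\times$ momentum$^2/\mpl$. Estimated on the packets (\ref{packet}) they
are of order $E/\mpl$, which suggests failure probabilities of order
$(E/\mpl)^2$. This estimate only motivates (\ref{local}) and is not used below.

The inequality (\ref{ineq}) cannot be improved, even along the whole chain. Take
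$\mathcal H=\hh\oplus\hh$, where the first summand describes an ordinary massless
field and the second an ordinary field of mass $m$, with $k$ now half the sum of
energy and $p_x$. The boost acts by $D$ on both, while propagation gives the second
an additional phase $e^{-im^2\ell/2k}$. Let each antenna couple, in its own frame,
to
\begin{equation}
\big(\cos\beta(k)\,f,\ \sin\beta(k)\,f\big).
\end{equation}
For $\lambda>2$ the bands $[E_j,2E_j]$ are disjoint. Give $\beta$ the constant
value $\beta_j$ on the $j$-th band, with $\pi/4\ge\beta_0\ge\beta_1\ge\dots\ge0$.
At the $j$-th step one then has $\theta_A=\theta_B=\beta_j-\beta_{j+1}$.

Now choose $m^2=2\pi E/L$ and let the packet concentrate at $k=E$. The additional
phase over the distance $L_j$ tends to $\pi$ for every $j$. The time-of-flight
amplitude thus tends to $\cos^2\beta_j-\sin^2\beta_j$, and the angle to $2\beta_j$.
Every step of (\ref{ineq}) becomes an equality.

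With $\beta=\pi/2$ throughout, the same model is a massive photon, for which all
local Doppler angles vanish. This shows that the first term on the right of
(\ref{chain}) is needed. A mass is compatible with the rescaling because its
effect depends only on $L/E$.

\section{Bounds}
\label{bounds}

To convert $R$ into a limit on the speed of light, write
$\varphi(p)=\omega(p)-p$. The law (\ref{law}) predicts
\begin{equation}
\sin^2\Theta(f,\ell)=1-\big|\langle e^{-i\ell\varphi(p)}\rangle\big|^2
=\big\langle1-\cos\ell\big(\varphi(p_1)-\varphi(p_2)\big)\big\rangle ,
\label{pred}
\end{equation}
where $p$, $p_1$ and $p_2$ are drawn independently from the momentum distribution
of $f$. This formula contains the full spreading of the packet. It is the only
consequence of (\ref{law}) we will need. If it gives $\sin\Theta$ only to within an
error $\rho$, then $R$ is to be replaced by $R+\rho$ below.

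We average (\ref{pred}) over $0\le\ell\le L$, as in the usual truncation inequality
for characteristic functions. One has
\begin{equation}
1-\frac{\sin z}{z}\ge\frac17\min(1,z^2).
\end{equation}
For $|z|\le1$ this follows from the Taylor series, and for $|z|\ge1$ from
$\sin z/z\le\sin1$. Hence, for an arbitrary dispersion relation,
\begin{equation}
\big\langle\min\big(1,\,L^2(\varphi(p_1)-\varphi(p_2))^2\big)\big\rangle\le7R^2 .
\label{avg}
\end{equation}

Let $\tilde c$ be continuous, and let
\begin{equation}
\Delta T=L\min_{E\le p\le2E}|\tilde c(p)-1|
\end{equation}
be the smallest delay or advance in the band. Since $\varphi'=\tilde c-1$, the mean
value theorem gives $L|\varphi(p_1)-\varphi(p_2)|\ge\Delta T\,|p_1-p_2|$. Because
$|p_1-p_2|\le E$, the left side of (\ref{avg}) is at least
\begin{equation}
\min(1,E^2\Delta T^2)\,\frac{\langle(p_1-p_2)^2\rangle}{E^2}.
\end{equation}
Choose $F$ so that $x=k/E$ has standard deviation $0.3$. For $EL\ge3$ the standard
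deviation of $p$ then exceeds $E/4$, since $0\le p/E-x\le1/(4EL)$. Thus
$\langle(p_1-p_2)^2\rangle\ge E^2/8$, and
\begin{equation}
\min(1,E\,\Delta T)\le\sqrt{56}\;R(E,L).
\label{delay}
\end{equation}

With Result 3 and $\lambda=4$ this becomes
\begin{equation}
E\,\Delta T\le30\sqrt{CE/\mpl},
\label{final}
\end{equation}
whenever the right side is below one. The delay is a small fraction of one period
of the wave, whatever the function $\tilde c$ and whatever the distance. For the
power law (\ref{c}) one has $\Delta T=|\alpha_n|L(E/\mpl)^n$, and so
\begin{equation}
|\alpha_n|\le\frac{30\sqrt C}{EL}\left(\frac{\mpl}{E}\right)^{n-1/2}.
\end{equation}

If the speed fluctuates from photon to photon, the amplitude is the average of
$\langle e^{-i\ell\varphi}\rangle$ over the fluctuations. The squared modulus of an
average is at most the average of the squared modulus. The same steps therefore
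bound the mean of $\min(1,E^2\Delta T^2)$ by $56R^2$.

One may prefer not to assume Planck suppression, and to trust local physics only to
a fixed accuracy. In \cite{box}, boosts are trusted to one per mille up to
$\gamma=30$, which corresponds to $\lambda\approx60$. For the power law with
$n\ge1$ and $EL\ge\lambda^2$, a single step is then enough.

Put $\xi=\min(1,E\Delta T)$. Keep the packet $f=f_{E,L}$, but restrict the distance
to $\ell\le L\xi/(E\Delta T)$. The derivation of (\ref{delay}) gives
$\xi\le\sqrt{56}\,\sup\sin\Theta(f,\ell)$ over this range. The redshifted packet
has momenta in $[E/\lambda,2E/\lambda]$, and hence a standard deviation of at most
$E/2\lambda$. From (\ref{pred}) and $1-\cos z\le z^2/2$ we get, for $\lambda\ge2$,
\begin{equation}
\sin\Theta(Df,\ell/\lambda)\le
\frac{\ell}{\lambda}\,|\alpha_n|\left(\frac{2E}{\lambda\mpl}\right)^n
\frac{E}{2\lambda}\le\frac{\xi}{\lambda^3}.
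\end{equation}
Then (\ref{step}) gives $\xi\le\sqrt{56}\,(\xi/\lambda^3+2\sqrt\varepsilon)$. For
$\lambda=60$ and $\varepsilon<1/225$ this implies
\begin{equation}
E\,\Delta T\le15\sqrt\varepsilon .
\label{one}
\end{equation}

Table \ref{tab} lists the resulting limits. We used
$4~{\rm Gpc}=6.25\times10^{41}~{\rm GeV}^{-1}$ and $\mpl=1.22\times10^{19}$~GeV.

\begin{table}[ht]
\centering\small
\begin{tabular}{ccccccc}
\hline
$\varepsilon$ & $\lambda$ & $E$ & $L$ & $|\alpha_1|$ & $|\alpha_2|$ & $|\alpha_3|$\\
\hline
$10^{-3}$ & 60 & 10 GeV & 4 Gpc & $1\times10^{-25}$ & $2\times10^{-7}$ & --\\
$10^{-3}$ & 60 & 600 GeV & 240 Gpc & $5\times10^{-31}$ & $9\times10^{-15}$ & --\\
$E/\mpl$ & $1+3\times10^{-5}$ & 10 GeV & 4 Gpc & $2\times10^{-28}$ & $3\times10^{-10}$ & --\\
$E/\mpl$ & 4 & 10 GeV & 4 Gpc & $6\times10^{-33}$ & $7\times10^{-15}$ & --\\
$E/\mpl$ & 4 & 1 TeV & 4 Gpc & $6\times10^{-36}$ & $7\times10^{-20}$ & $8\times10^{-4}$\\
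$E/\mpl$ & 4 & 1 PeV & 4 Gpc & $2\times10^{-40}$ & $3\times10^{-27}$ & $3\times10^{-14}$\\
\hline
\end{tabular}
\caption{Upper limits, rounded up. The first two rows follow from (\ref{one}). The
others follow from (\ref{main}) and (\ref{delay}) with $C=1$, and scale as
$\sqrt C$. A dash means that there is no limit below one.}
\label{tab}
\end{table}

The first row uses the energy, distance and boost of \cite{box}, where the limit
was $10^{-24}$. The second row takes the Earth to be the redshifted frame, as is
done in \cite{Comment}, where the limit was $10^{-28}$. It is meaningful only in
the flat-space idealization that both arguments share. The third row uses nothing
faster than the satellite of \cite{box}, for which that paper found no problem once
spreading was allowed. Every row excludes a second order modification at the Planck
scale, and the last two exclude a third order one.

\section{Discussion}
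\label{disc}

Let us go through the ways in which one might hope to avoid these conclusions.

The first is relative locality. It declares the description of a distant
interaction by a boosted observer to be a coordinate artifact
\cite{Smolin2,FS}. But no such description occurs in (\ref{boxfig}). The vertical
sides involve observers with a common origin, for whom relative locality asserts
that coincidences are objective \cite{Taming}. The horizontal sides involve an
emitter and a detector at mutual rest, each described by an adjacent observer,
which is how the delay is derived in \cite{FS,Carmona}. Each of the four
predictions is acceptable alone. What (\ref{ineq}) shows is that no quantum theory
makes all four together.

The second is quantum uncertainty, or a non-classical space-time
\cite{Smolin1,Jacob}. The inequality (\ref{ineq}) is exact, and $\mathcal H$ is
arbitrary. An anomalous spreading does not hide the problem. It lowers the overlap
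with the packet $W_\ell f$, and so it is itself among the effects that
(\ref{main}) bounds.

The third is to let the photon remember its source and propagate according to the
source's rest frame. This is permitted by (Q). It makes the states sent by $A$ and
$A'$ distinguishable at a large distance, however, and so they must have had a
small overlap from the start. The price is a large local angle. The model with one
copy of $\hh$ for each frame is the extreme case.

One could go further and let a moving absorber respond to such a photon while
leaving some additional excitation behind. Counting rates would then not be given
by (Q). The inner products in (Q) would still describe the coherent response,
namely the mean of $a_Y(g)$ in a weak pulse sent by $X$. Our results would apply to
that response, and the theory would have to give up coherent Doppler reception.

The fourth is to abandon (L). Here we should be clear about the status of
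Table \ref{tab}. Nobody has performed a coherent Doppler experiment with GeV photons
and an antenna 50~km wide. Like the bound in \cite{box}, our numbers rest on the
validity of local physics beyond the arrangements in which it has been tested, and
they are not measurements. They apply to any theory that claims this validity, as
DSR does. Result 1 needs no such extrapolation, but it takes the dispersion
relation to be exact.

Finally, one can give up (M) or (O). Without (M), the deformation extends to
macroscopic bodies and to light of arbitrarily low energy. Without (O) there is a
preferred frame, $\Theta'$ is no longer $\Theta(Df,\ell/\lambda)$, and our argument
says nothing. It also does not constrain those versions of DSR in which $\omega=p$
and only the composition of momenta is deformed \cite{Carmona}. We have not treated
the expansion of the universe, nor effects that arise only in the presence of
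curvature.

\section{Conclusion}

We have recast the box-problem as a relation between four transition
probabilities, each of which is measured either locally or between laboratories at
mutual rest. In an observer-independent quantum theory, this relation prevents
deviations from Special Relativity from building up with distance beyond what local
experiments show. If local corrections are suppressed by the Planck mass, the delay
of a photon remains far below one period. This strengthens the earlier first order
bounds, extends them to an arbitrary energy dependence, and makes them independent
of the assumption on world-lines that had been disputed. As an exact law, an
observer-independent speed of light of the form (\ref{c}) is excluded at every
order.

\begin{thebibliography}{99}\small
\bibitem{AC} G.~Amelino-Camelia, Int.\ J.\ Mod.\ Phys.\ D {\bf 11}, 35 (2002).
\bibitem{MS} J.~Magueijo and L.~Smolin, Phys.\ Rev.\ D {\bf 67}, 044017 (2003).
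\bibitem{LHAASO} Z.~Cao et al.\ (LHAASO Collaboration), Phys.\ Rev.\ Lett.\
{\bf 133}, 071501 (2024).
\bibitem{SU} R.~Sch\"utzhold and W.~G.~Unruh, JETP Lett.\ {\bf 78}, 431 (2003).
\bibitem{DP} S.~DeDeo and C.~Prescod-Weinstein, \emph{Macroscopic objects in
theories with energy-dependent speeds of light}, arXiv:0811.1999.
\bibitem{box} S.~Hossenfelder, \emph{The Box-Problem in Deformed Special
Relativity}, arXiv:0912.0090.
\bibitem{PRL} S.~Hossenfelder, Phys.\ Rev.\ Lett.\ {\bf 104}, 140402 (2010).
\bibitem{Jacob} U.~Jacob, F.~Mercati, G.~Amelino-Camelia and T.~Piran,
\emph{Modifications to Lorentz invariant dispersion in relatively boosted frames},
arXiv:1004.0575.
\bibitem{Smolin1} L.~Smolin, \emph{Classical paradoxes of locality and their
possible quantum resolutions in deformed special relativity}, arXiv:1004.0664.
\bibitem{Taming} G.~Amelino-Camelia, M.~Matassa, F.~Mercati and G.~Rosati,
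\emph{Taming nonlocality in theories with Planck-scale-deformed Lorentz symmetry},
arXiv:1006.2126.
\bibitem{Smolin2} L.~Smolin, \emph{On limitations of the extent of inertial frames
in non-commutative relativistic spacetimes}, arXiv:1007.0718.
\bibitem{RL} G.~Amelino-Camelia, L.~Freidel, J.~Kowalski-Glikman and L.~Smolin,
Phys.\ Rev.\ D {\bf 84}, 084010 (2011).
\bibitem{FS} L.~Freidel and L.~Smolin, \emph{Gamma ray burst delay times probe the
geometry of momentum space}, arXiv:1103.5626.
\bibitem{Carmona} J.~M.~Carmona, J.~L.~Cort\'es, J.~J.~Relancio and M.~A.~Reyes,
\emph{Time delays, choice of energy-momentum variables and relative locality in
doubly special relativity}, arXiv:2207.03799.
\bibitem{Comment} S.~Hossenfelder, \emph{Comment on arXiv:1007.0718 by Lee Smolin},
arXiv:1008.1312.
\bibitem{LiZhu} H.~Li and J.~Zhu, \emph{On the consistency of covariant light-speed
variation in doubly special relativity}, arXiv:2605.04422.
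\bibitem{Wigner} E.~P.~Wigner, Ann.\ Math.\ {\bf 40}, 149 (1939).
\bibitem{Wootters} W.~K.~Wootters, Phys.\ Rev.\ D {\bf 23}, 357 (1981).
\bibitem{BC} S.~L.~Braunstein and C.~M.~Caves, Ann.\ Phys.\ {\bf 202}, 22 (1990).
\bibitem{Mautner} F.~I.~Mautner, Ann.\ Math.\ {\bf 65}, 416 (1957).
\end{thebibliography}

\end{document}
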